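\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{qtn}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\me}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\ve}{\mathfrak v}
\newcommand{\de}{\mathfrak d}
\newcommand{\co}{\mathcal O}
\newcommand{\ca}{\mathcal A}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cs}{\mathcal S}
\newcommand{\bbk}{\Bbbk}
\DeclareMathOperator{\ind}{ind}
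\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{The index of subalgebras and Duflo's question along sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected subgroup of an algebraic group $Q$, $\co\subset\q^*$ a coadjoint orbit, and $p:\q^*\to\h^*$ the restriction. Panyushev bounded $\ind\h$ in terms of the $H$-action on $\co$. He also proved that $p(\co)$ is dense in $\h^*$ if $Q$ is simple, $H\ne Q$, and $\co$ is regular. We sharpen his bound to one that is exact for reductive $H$. Our main result is that, for $Q$ reductive and $H$ arbitrary, the dimensions of $p(\co)$ and of a general $H$-orbit in $p(\co)$ remain constant as $\co$ runs over a sheet. Hence Duflo's question has the same answer for all orbits of a sheet. This follows from a theorem on Hamiltonian actions of arbitrary algebraic groups, which also yields a version for non-reductive $Q$.
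\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a connected algebraic group and $H\subset Q$ a connected subgroup. The \emph{index} of $\h$, $\ind\h$, is the least dimension of a stabiliser for the coadjoint representation of $H$. The points where it is attained form the open set $\h^*_{\sf reg}$. Let $p:\q^*\to\h^*$ be the restriction and $\co\subset\q^*$ a coadjoint orbit. For a general point $\xi\in\co$, put $\bar\xi=p(\xi)$ and
\[
 a=\codim(\q^\xi+\h),\qquad b=\dim(\q^\xi\cap\h),\qquad \delta=\dim\h^{\bar\xi}-b .
\]
Thus $a$ is the codimension of a general $H$-orbit in $\co$, $b$ is the codimension of $p(\co)$ in $\h^*$, and the \emph{defect} $\delta$ is the codimension of a general $H$-orbit in $p(\co)$.

Panyushev proved that $\ind\h\le a+b$ \cite[Theorem 2.3]{P}. He then showed that $b=0$ if $Q$ is semisimple, $\co$ is regular, and $\h$ contains no nonzero ideal of $\q$ \cite[Theorem 3.4]{P}. This answered a question of Duflo, who had asked whether $p(\co)$ meets $\h^*_{\sf reg}$ for regular $\co$. Regular semisimple orbits are easy to handle. The work lies in the principal nilpotent orbit, which is treated in \cite{P} by separate arguments for parabolic and reductive subgroups.

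In Section~\ref{s:est}, we make the elementary observation that
\[
   \ind\h\le\delta+\ind(\q^\xi\cap\h)\le\delta+b\le a+b .
\]
The first inequality turns out to be an equality whenever $H$ is reductive. Moreover, $\ind\h=\delta+b$ exactly when $p(\co)$ meets $\h^*_{\sf reg}$.

The regular orbits of a reductive group $G$ form one \emph{sheet}, i.e., one irreducible component of the set of points with orbits of a given dimension. Our main result, Theorem~\ref{t:sheet}, concerns all sheets:
\begin{quote}
\emph{For every connected subgroup $H\subset G$, the numbers $a$, $b$, $\delta$ are the same for all orbits of a sheet of $\g$.}
\end{quote}
In particular, both the density of $p(\co)$ and the property in Duflo's question depend only on the sheet. For a Richardson orbit, they can be read off from the action of a Levi subgroup on $G/H$. The case of a maximal torus is \cite[Theorem 3.4]{P}. In Section~\ref{s:duflo}, we obtain density for many non-regular orbits. For instance, in types $F_4,E_6,E_7,E_8$ it holds for the subregular nilpotent orbit and all proper subgroups.

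The proof rests on Theorem~\ref{t:ham}, which has no reductivity assumption. It says that a general point of \emph{any} level of the Hamiltonian of a central one-dimensional torus behaves like a general point of the whole variety. This also gives an analogue of the main result for arbitrary $Q$ (Theorem~\ref{t:ind}).

Let us indicate what was known. Semicontinuity shows that $b$ is largest on the nilpotent orbit of a sheet, as in the proof of \cite[Theorem 4.1]{P}; the issue is the opposite inequality. For a Borel subgroup, $a$ is the complexity of $\co$, and its constancy on sheets is \cite[Prop.\ 4.5.23]{P99}. Moment maps of reductive groups were studied in depth by Knop \cite{Kn} and Losev \cite{Lo}. Appendix~\ref{app} belongs to their circle of ideas, and we claim novelty mainly for non-reductive $H$. Our induction on the unipotent radical is a geometric form of the Mackey--Duflo method \cite{Du}.

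\smallskip
\emph{\textbf{Some notation.}} We work with linear algebraic groups over an algebraically closed field $\bbk$ of characteristic zero. Gothic letters denote Lie algebras, $K^x$ is the stabiliser of $x$, and $K^0$ is the identity component of $K$. An action is \emph{locally free} if general stabilisers are finite.

\section{A sharper estimate of the index}\label{s:est}

For $\eta\in\co$, write $\es_\eta=\q^\eta\cap\h$ and $\bar\eta=p(\eta)$.

\begin{lm}\label{l:lin}
The subalgebra $\es_\eta$ is the annihilator of $p(\q{\cdot}\eta)$, and
\[
 0\le\dim\h^{\bar\eta}-\dim\es_\eta\le\codim(\q^\eta+\h).
\]
\end{lm}
\begin{proof}
Let $\omega$ be the symplectic form on $\q{\cdot}\eta$, and put $V=\h{\cdot}\eta$. For $y\in\h$ and $w\in\q{\cdot}\eta$, we have $\langle p(w),y\rangle=\pm\omega(y{\cdot}\eta,w)$. This gives the first claim and shows that the kernel of $p$ on $\q{\cdot}\eta$ is $V^\perp$. Hence $\h^{\bar\eta}/\es_\eta\simeq V\cap V^\perp$. Finally, $\dim V^\perp=\codim(\q^\eta+\h)$.
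\end{proof}

\begin{thm}\label{t:est}
Let $\xi\in\co$ be general. Then
\begin{itemize}
\item[\sf(i)] $\ind\h\le\delta+\ind\es_\xi\le\delta+b\le a+b$;
\item[\sf(ii)] $\ind\h=\delta+b$ if and only if $p(\co)\cap\h^*_{\sf reg}\ne\varnothing$;
\item[\sf(iii)] if $H$ is reductive, then $\ind\h=\delta+\ind\es_\xi$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf(i)} Vinberg's inequality \cite[Cor.\ 1.7]{P03} gives $\ind\h\le\ind\h^{\bar\xi}$. The maximal rank of a Kirillov form cannot increase on passing to a subalgebra. Hence $\dim\h^{\bar\xi}-\ind\h^{\bar\xi}\ge\dim\es_\xi-\ind\es_\xi$, that is, $\ind\h^{\bar\xi}\le\delta+\ind\es_\xi$. Also $\delta\le a$ by Lemma~\ref{l:lin}.

{\sf(ii)} By definition, $\delta+b=\min_{\eta\in\co}\dim\h^{\bar\eta}$.

{\sf(iii)} Apply Lemma~\ref{l:cross} below to the moment map $p:\co\to\h^*\simeq\h$. After conjugation, $\bar\xi=s+e$ with $s$ a general point of the affine space $\ca$ of that lemma. Then $p(\q{\cdot}\xi)$ is the tangent space to $\overline{p(\co)}$ at $\bar\xi$, which equals $[\h,\bar\xi]+\de$. By Lemma~\ref{l:lin}, $\es_\xi=\h^{\bar\xi}\cap\de^\perp$. The space $\de$ is central in $\h^{\bar\xi}$, and the invariant form is non-degenerate on it. So $\h^{\bar\xi}$ is the direct product of $\es_\xi$ and $\de$, and $\ind\h^{\bar\xi}=\ind\es_\xi+\delta$. It remains to use the Elashvili conjecture, now a theorem \cite{CM}: $\ind\h^{\bar\xi}=\ind\h$ for reductive $\h$.
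\end{proof}

\section{Levels of a central Hamiltonian}\label{s:ham}

Let $K$ be a connected algebraic group. A \emph{Hamiltonian $K$-variety} is a smooth irreducible $K$-variety $M$ with an invariant symplectic form $\omega$ and an equivariant morphism $\Phi:M\to\ka^*$ such that
\begin{equation}\label{e:mom}
  d\Phi_y(w)=\omega(y{\cdot}x,w)\qquad(y\in\ka,\ x\in M,\ w\in\mathsf T_xM).
\end{equation}
Here $\Phi_y=\langle\Phi,y\rangle$. For an irreducible $K$-stable subvariety $Y\subset M$, put
\[
   b_K(Y)=\min_{x\in Y}\dim K^x,\qquad r_K(Y)=\max_{x\in Y}\dim K{\cdot}\Phi(x).
\]
Both values are attained on dense open subsets of $Y$. For the $H$-action on $\co$, we have $b=b_H(\co)$ and $\delta=\dim\h-b_H(\co)-r_H(\co)$.

\begin{thm}\label{t:ham}
Let $C\subset K$ be a central one-dimensional torus that acts non-trivially on $M$, and let $\Lie C=\bbk y_0$. Then every irreducible component $D$ of every fibre of $\Phi_{y_0}$ satisfies
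\begin{equation}\label{e:goal}
   b_K(D)=b_K(M),\qquad r_K(D)=r_K(M).
\end{equation}
\end{thm}

Put $t=\Phi_{y_0}-\Phi_{y_0}(D)$. This function is $K$-invariant, and $dt$ vanishes exactly at the fixed points of $C$. The components of the fixed locus are symplectic, so none of them is a divisor. Hence $dt\ne0$ at general points of $D$.

For the induction, we allow $\omega$ to be degenerate. Call $(K,M,D,N)$ \emph{admissible} if the following hold:
\begin{itemize}
\item $M$ is a smooth irreducible $K$-variety with an invariant closed $2$-form $\omega$ of constant rank and an equivariant map $\Phi$ satisfying \eqref{e:mom};
\item $N$ is a normal unipotent subgroup of $K$, and $\Ker\omega_x=\mathfrak n{\cdot}x$ for all $x\in M$;
\item $C\subset K$ is a central one-dimensional torus, $t=\Phi_{y_0}-\mathrm{const}$, and $D$ is a component of $\{t=0\}$ at whose general points $dt\ne0$.
\end{itemize}
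We prove \eqref{e:goal} for all admissible quadruples; the theorem is the case $N=\{1\}$. We shall use the following consequence of the first two conditions. If $f$ is an $N$-invariant function that is regular near $x$, then near $x$ there is a regular vector field $X_f$ with $\omega(X_f,\cdot)=df$.

Let $U\supset N$ be the unipotent radical of $K$. Let $\Psi:M\to\ut^*$ be the restriction of $\Phi$, and put $Z_U=\overline{\Psi(M)}$. The next lemma is where it matters that $C$ is a torus.

\begin{lm}\label{l:dom}
The set $\Psi(D)$ is dense in $Z_U$. At a general point of $D$, the form $dt$ is nonzero on $\Ker d\Psi$.
\end{lm}
\begin{proof}
The group $CU$ is connected and solvable. By the theorems of Sumihiro \cite{Su} and Lie--Kolchin, it preserves a dense affine open subset of $M$. The coordinate ring of this subset has a nonzero $C$-weight space of nonzero weight. That space is $U$-stable, so it contains a $U$-invariant $f\ne0$. Multiplying $f$ by an integral power of $t$, we may assume that $f$ has neither a zero nor a pole along $D$.

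The vector field $X=f^{-1}X_f$ is regular near a general point of $D$, and $X(\Phi_y)=\pm f^{-1}(y{\cdot}f)$ by \eqref{e:mom}. Therefore $X$ kills all components of $\Psi$, while $X(t)$ is a nonzero constant. This proves the second claim.

Suppose that $\varphi\in\bbk[\ut^*]$ and that $\varphi\circ\Psi$ vanishes along $D$ to a finite order $j\ge1$. Then $X(\varphi\circ\Psi)$ has order exactly $j-1$, which contradicts $X(\varphi\circ\Psi)=0$. Hence a polynomial that vanishes on $\Psi(D)$ also vanishes on $\Psi(M)$.
\end{proof}

By Lemma~\ref{l:dom} and generic smoothness, $\Psi:M\to Z_U$ is smooth at general points of $D$. Replacing $M$ by a $K$-stable open subset that meets $D$, we assume that $\Psi$ is a smooth morphism to the smooth locus of $Z_U$.

Take a general point $\eta\in Z_U$. Let $D_1$ be a component of $D\cap\Psi^{-1}(\eta)$, and let $M_1$ be the component of $\Psi^{-1}(\eta)$ containing it. Put $K_1=(K^\eta)^0$ and $N_1=U^\eta$. Equip $M_1$ with the restrictions of $\omega$ and $\Phi$.

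\begin{lm}\label{l:step}
The quadruple $(K_1,M_1,D_1,N_1)$ is admissible. If \eqref{e:goal} holds for it, then \eqref{e:goal} holds for $(K,M,D,N)$.
\end{lm}
\begin{proof}
Clearly $C\subset K_1$, and $N_1$ is normal in $K_1$. For $x\in M_1$, we have $\mathsf T_xM_1=\Ker d\Psi=(\ut{\cdot}x)^\perp$. The orthogonal of this space is $\ut{\cdot}x+\Ker\omega_x=\ut{\cdot}x$. Hence
\[
  \Ker(\omega|_{M_1})_x=\ut{\cdot}x\cap\Ker d\Psi=\ut^\eta{\cdot}x .
\]
Its dimension is $\rk d\Psi+\dim\Ker\omega-\dim U{\cdot}\eta$, which is constant. The condition on $dt$ follows from Lemma~\ref{l:dom}. So the quadruple is admissible.

For a skew form $B$ on $\ka$ and a subspace $\ut$ with orthogonal $\ut'$, one has
\[
   \rk B=\rk B|_{\ut'}+2\codim\ut'-\rk B|_{\ut}.
\]
Indeed, after factoring out $\Ker B$, the two restrictions have the same kernel. Take for $B$ the Kirillov form of $\Phi(x)$, where $x\in M_1$. Then $\ut'=\ka_1$, and
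\[
   \dim K{\cdot}\Phi(x)=\dim K_1{\cdot}(\Phi(x)|_{\ka_1})+c,\qquad c=2\dim K{\cdot}\eta-\dim U{\cdot}\eta .
\]
Also $\dim K^x=\dim K_1^x$, because $K^x\subset K^\eta$.

Both $M$ and $D$ dominate $Z_U$, and $\eta$ is general. Therefore $M_1$ and $D_1$ meet the open subsets of $M$ and $D$, respectively, on which $b_K$ and $r_K$ are attained. Thus $b_K(M)=b_{K_1}(M_1)$ and $r_K(M)=r_{K_1}(M_1)+c$. The same relations hold for $D$ and $D_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ham}]
In Lemma~\ref{l:step}, either $\dim K_1<\dim K$, or $K_1=K$ and $N_1=U$. By induction on $\dim K$, it is enough to treat an admissible quadruple with $N=U$.

Let $K=R\ltimes U$ be a Levi decomposition; then $C\subset R$. By \eqref{e:mom}, $\Psi$ is constant and $\Phi$ is $U$-invariant. So we may regard $\Phi$ as a map to $\rr^*$, and
\begin{equation}\label{e:base}
  \dim K{\cdot}\Phi(x)=\dim R{\cdot}\Phi(x),\qquad \dim K{\cdot}x=\rk d_x\Phi+\dim\Ker\omega .
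\end{equation}
Put $Z=\overline{\Phi(M)}$ and $Z_D=\overline{\Phi(D)}$.

Choose a model $M'$ of the field $\bbk(M)^U$ on which $R$ acts regularly \cite[\S2]{VP}. The general fibres of $M\dashrightarrow M'$ are $U$-orbits, so $\omega$ and $\Phi$ descend to $M'$. After shrinking, $M'$ is a Hamiltonian $R$-variety. The Poisson bracket of $f,g\in\bbk(M')$ is $\pm X_f(g)$, computed on $M$.

Let $v$ be the order of vanishing along $D$, restricted to the field $F=\bbk(M')^C$. Then $v(t)=1$, and the centre of $v$ on $Z$ is $Z_D$. If $f,g\in F$ and $v(f)=v(g)=0$, then $\{f,g\}$ is regular at general points of $D$. Since $t$ Poisson-commutes with $F$, it follows that
\[
    v(\{f,g\})\ge v(f)+v(g)\qquad\text{for all }f,g\in F .
\]
Proposition~\ref{p:red} now shows that $\dim Z_D=\dim Z-1$ and that general $R$-orbits in $Z_D$ and $Z$ have equal dimensions. The latter means that $r_K(D)=r_K(M)$.

At a general point $x\in D$, the form $dt$ is a component of $d_x\Phi$. It vanishes on $\mathsf T_xD$ but not on $\mathsf T_xM$. Hence $\rk d_x\Phi\ge\dim Z_D+1=\dim Z$, which is the maximal rank of $d\Phi$. By \eqref{e:base}, $b_K(D)=b_K(M)$.
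\end{proof}

\section{Induced orbits and sheets}\label{s:sheet}

Let $P$ be a connected subgroup of $Q$, and let $\Omega\subset\p^*$ be a coadjoint $P$-orbit. Put
\[
    X(\Omega)=Q\times_P\{\xi\in\q^*\mid \xi|_\p\in\Omega\}.
\]
This is the symplectic reduction of $T^*Q\times\Omega$ by the free action of $P$. It is a Hamiltonian $Q$-variety with moment map $[g,\xi]\mapsto g{\cdot}\xi$. If $X(\Omega)$ has a dense $Q$-orbit, then the moment map sends this orbit onto a coadjoint orbit with finite fibres. We denote that coadjoint orbit by $\mathrm{Ind}(\Omega)$. Let $\mathfrak X\subset\p^*$ be the $\bbk$-linear span of the differentials of the characters of $P$.

\begin{thm}\label{t:ind}
For any connected subgroup $H\subset Q$, the numbers $b_H(X(\Omega+\zeta))$ and $r_H(X(\Omega+\zeta))$ do not depend on $\zeta\in\mathfrak X$. If\/ $\mathrm{Ind}(\Omega)$ exists, then so do all the orbits $\mathrm{Ind}(\Omega+\zeta)$, and they have the same $a$, $b$, $\delta$.
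\end{thm}
\begin{proof}
We can move from $0$ to $\zeta$ along one character at a time. So it suffices to consider $\zeta=c\,d\chi$, where $\chi$ is a fixed non-trivial character and $c\in\bbk$. Let $P_0=\Ker\chi$, and let
\[
   M=Q\times_{P_0}\{(\xi,\theta)\in\q^*\times\Omega\mid \xi|_{\p_0}=\theta|_{\p_0}\}
\]
be the reduction of $T^*Q\times\Omega$ by $P_0$. The torus $C=P/P_0$ acts freely on $M$ and commutes with $Q$. Up to a nonzero factor, its Hamiltonian is the function $t$ defined by $\xi|_\p-\theta=t\,d\chi$.

The level $D_c=\{t=c\}$ is irreducible and is a principal $C$-bundle over $X(\Omega+c\,d\chi)$. For $K=H\times C$, we therefore have
\[
  b_K(D_c)=b_H(X(\Omega+c\,d\chi)),\qquad r_K(D_c)=r_H(X(\Omega+c\,d\chi)).
\]
By Theorem~\ref{t:ham}, these numbers do not depend on $c$.

The varieties $X(\Omega+\zeta)$ all have the same dimension. Taking $H=Q$, we see that the existence of a dense orbit does not depend on $\zeta$ either. The last claim follows, since $a=\dim\co-\dim\h+b$ and $\delta=\dim\h-b-r_H(\co)$.
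\end{proof}

Now let $G$ be a connected reductive group, and identify $\g^*$ with $\g$.

\begin{thm}\label{t:sheet}
For any connected subgroup $H\subset G$ and any sheet $\cs\subset\g$, the numbers $a$, $b$, $\delta$ are the same for all $G$-orbits in $\cs$.
\end{thm}
\begin{proof}
We use the description of sheets in \cite{BK,Bo}. There are a parabolic subalgebra $\p=\el\oplus\p^{\sf nil}$ and a nilpotent element $e\in\el$ such that $\cs=\bigcup_z\co_z$. Here $z$ runs over the centre of $\el$, and $\co_z$ is the dense orbit in $G{\cdot}(z+L{\cdot}e+\p^{\sf nil})$. All these orbits have dimension $\dim G-\dim L^e$.

Regard $\Omega=L{\cdot}e$ as a coadjoint $P$-orbit. The centre of $\el$ is then identified with $\mathfrak X$, and
\[
  X(\Omega+z)=G\times_P(z+L{\cdot}e+\p^{\sf nil}).
\]
This variety has the same dimension as $\co_z$. Hence $\co_z=\mathrm{Ind}(\Omega+z)$, and Theorem~\ref{t:ind} applies.
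\end{proof}

\begin{ex}
For non-reductive $Q$, the families in Theorem~\ref{t:ind} cannot be replaced by sheets. Let $\q$ be the nilpotent Lie algebra with basis $x,y_1,y_2,z_1,z_2$ whose only nonzero brackets are $[x,y_i]=z_i$. The regular sheet is given by $(\xi(z_1),\xi(z_2))\ne(0,0)$. For $\h=\bbk y_1$, one has $b=0$ if $\xi(z_1)\ne0$, and $b=1$ otherwise.
\end{ex}

\section{Duflo's question for arbitrary orbits}\label{s:duflo}

A sheet is \emph{Dixmier} if it contains a semisimple orbit. The nilpotent orbits in such sheets are the Richardson orbits.

\begin{thm}\label{t:duflo}
Let $H$ be any connected subgroup of $G$ and $\cs\subset\g$ a sheet.
\begin{itemize}
\item[\sf(i)] If $p(\co)$ meets $\h^*_{\sf reg}$ for one orbit $\co\subset\cs$, then this holds for every orbit in $\cs$. The same is true of the density of $p(\co)$ in $\h^*$.
\item[\sf(ii)] Suppose that $\cs$ contains a semisimple orbit $G/L$. Then, for every orbit $\co\subset\cs$,
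\[
   \codim_{\h^*}p(\co)=\min_{g\in G}\dim(\el\cap g{\cdot}\h).
\]
In particular, $p(\co)$ is dense if and only if the action of $L$ on $G/H$ is locally free.
\end{itemize}
\end{thm}
\begin{proof}
The two properties in {\sf(i)} are equivalent to $\ind\h=\delta+b$ and to $b=0$, respectively. The right-hand side in {\sf(ii)} is the value of $b$ for $G/L$. Now apply Theorem~\ref{t:sheet}.
\end{proof}

A torus that acts with finite kernel acts locally freely. So, for the regular sheet, part {\sf(ii)} gives \cite[Theorem 3.4]{P}. The other sheets yield new cases.

\begin{cl}\label{c:exc}
Let $\g$ be of type $F_4$, $E_6$, $E_7$, or $E_8$. Let $\co$ be an orbit in a Dixmier sheet whose codimension in $\g$ is at most $6$, $8$, $11$, or $18$, respectively. Then $p(\co)$ is dense in $\h^*$ for every proper connected subgroup $H$.
\end{cl}
\begin{proof}
Take $G$ adjoint. By \cite[Theorem 1]{LLS}, the fixed-point set in $G/H$ of any element $g\ne1$ has codimension at least $c_G$, where $c_G=4,4,6,12$, respectively. Our hypothesis says that $\dim L-\rk\g<c_G$.

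Suppose that the action of $L$ on $G/H$ is not locally free. Then every stabiliser contains an involution or a non-trivial unipotent element. Such elements form finitely many conjugacy classes in $L$. Hence $L{\cdot}(G/H)^g$ is dense in $G/H$ for some $g\in L\setminus\{1\}$. It follows that
\[
  \codim (G/H)^g\le\dim L-\dim L^g\le\dim L-\rk\g<c_G ,
\]
a contradiction.
\end{proof}

\begin{rmk}
In a classical simple Lie algebra, only the regular orbits have dense projections for \emph{all} proper subgroups. By Theorem~\ref{t:sheet}, it suffices to consider a non-regular nilpotent element $x$. Let $H$ be the stabiliser of a highest weight line in the tautological module $V$, and let $w\in V$ be nonzero. The space $W=\bbk[x]w$ is proper in $V$, and it has codimension at least $2$ in the orthogonal case. A nonzero element of $\g^x$ that kills $w$ is given by
\begin{itemize}
\item $u\otimes\varphi$ for $\mathfrak{sl}(V)$, where $u\in W$ and $\varphi\in(V/W)^*$ are killed by $x$;
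\item $u\otimes u$ for $\mathfrak{sp}(V)$, where $u\in W^\perp$ is killed by $x$;
\item $u\wedge u'$ for $\mathfrak{so}(V)$, where $u,u'$ span an $x$-stable plane in $W^\perp$.
\end{itemize}
Hence $b>0$.
\end{rmk}

For a given $H$, the range of orbits with dense projection can be much larger.

\begin{cl}
Suppose that all eigenspaces of $x\in\mathfrak{sl}_n$ have dimension at most $k$, and that $H$ preserves a subspace of dimension $d$ with $2k\le d<n/2$. Then $p(SL_n{\cdot}x)$ is dense in $\h^*$.
\end{cl}
\begin{proof}
The sheet of $x$ contains a semisimple element whose eigenspaces $V_i$ have dimensions $\mu_i\le k$. Consider a general $d$-dimensional subspace $W\subset\bigoplus V_i$. Its stabiliser in $\prod GL(V_i)$ is the automorphism group of a general representation $(W\to V_i)_i$ of the star quiver.

Since $2\mu_i\le d$ and $2d<\sum\mu_i$, the dimension vector lies in Kac's fundamental set, and the Tits form is negative on it. A general representation of such a dimension has only scalar automorphisms \cite{Ka1,Ka2}. So the Levi subgroup of $SL_n$ acts locally freely on the Grassmannian, and hence on $SL_n/H$. Apply Theorem~\ref{t:duflo}{\sf(ii)}.
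\end{proof}

\section{Further questions}

We do not claim that the codimensions in Corollary~\ref{c:exc} are best possible. By Theorem~\ref{t:sheet}, the following question involves only nilpotent orbits.

\begin{qtn}
For exceptional $\g$, which orbits have dense projections for all proper subgroups?
\end{qtn}

Our method does not compare different sheets.

\begin{qtn}
Let $\co'\subset\overline{\co}$ be nilpotent orbits. Is $a(\co')\le a(\co)$ for every $H$?
\end{qtn}

\appendix
\section{Valuations and moment maps of reductive groups}\label{app}

Here $R$ is a connected reductive group. We identify $\rr^*$ with $\rr$ by an invariant form that is positive definite on the cocharacters of a maximal torus. Let $M$ be a Hamiltonian $R$-variety, and put $Z=\overline{\Phi(M)}$.

There are finitely many Jordan types in $\rr$. Hence there are a Levi subgroup $L$ and a nilpotent element $e\in\el$ with the following property. Let $T$ be the connected centre of $L$, and put $\te_{\sf reg}=\{s\in\te\mid\rr^s=\el\}$. Then, for general $x\in M$, the element $\Phi(x)$ is conjugate to $s+e$ for some $s\in\te_{\sf reg}$.

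Choose a component $M_L$ of $\Phi^{-1}(\te_{\sf reg}+L{\cdot}e)$ such that $R{\cdot}M_L$ is dense, and put $\tilde M=R\times_LM_L$. The map $\tilde M\to M$ is dominant. Its fibres are finite, because $N_R(L)/L$ is finite. We pull $\omega$ back to $\tilde M$. The torus $T$ acts on $\tilde M$ by $\tau{\cdot}[g,x]=[g,\tau{\cdot}x]$. Let $\te_0$ be the Lie algebra of the kernel of this action, and let $\de=\te\cap\te_0^\perp$. Define $\lambda:\tilde M\to\te$ by sending $[g,x]$ to the semisimple part of $\Phi(x)$.

The first lemma is a form of the cross-section construction of Guillemin and Sternberg; cf.\ \cite{GS,Kn,Lo}.

\begin{lm}\label{l:cross}
At general points of $\tilde M$, the function $\lambda_y=(y,\lambda)$ is a Hamiltonian for the action of $y\in\te$. The closure $\ca$ of $\lambda(\tilde M)$ is a translate of $\de$, and $Z=\overline{R{\cdot}(\ca+e)}$.
\end{lm}
\begin{proof}
Let $x\in M_L$ be general. The tangent space to $\tilde M$ at $[1,x]$ is identified with $\mathsf T_xM=\rr{\cdot}x+\mathsf T_xM_L$. The functions $\lambda_y$ and $\Phi_y$ agree on $M_L$. Both differentials vanish on $\rr{\cdot}x$: the first by $R$-invariance, and the second because $[y,\Phi(x)]=0$. Hence $d\lambda_y=d\Phi_y$ at $[1,x]$, and the first claim follows by $R$-equivariance.

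A general stabiliser for a torus action is the kernel of the action. So, at a general point, $d\lambda_y=0$ exactly for $y\in\te_0$. This gives the description of $\ca$. The formula for $Z$ is then clear.
\end{proof}

Include $e$ in an $\mathfrak{sl}_2$-triple in $\el$, with associated grading $\el=\bigoplus\el_i$ (trivial if $e=0$). Let $\ve$ be the nilradical of a parabolic subalgebra with Levi subalgebra $\el$. Put
\[
   \p=\el_{\ge0}+\ve,\qquad \me=\el_{\ge2}+\ve,\qquad \cy=R\times_P(\ca+\me).
\]
The map $\cy\to Z$ is proper, and the map $\cy\to\ca$ is smooth.

For $s\in\te_{\sf reg}$, the orbit $P{\cdot}(s+e)$ is dense in $s+\me$, and $R^{s+e}=L^e\subset P$. So the fibre of $\cy$ over a general $s\in\ca$ is birational to the orbit $R{\cdot}(s+e)$, whose dimension is $2d:=\dim R-\dim L^e$. In this way $\cy$ is birational to $R\times_L((\ca\cap\te_{\sf reg})+L{\cdot}e)$, and
\[
    \bbk(Z)\subset\bbk(\cy)\subset\bbk(\tilde M).
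\]
The first extension is finite. Hence the Poisson bracket preserves $\bbk(\cy)$. There it kills the coordinates on $\ca$, and along the general fibres it is inverse, up to sign, to the Kirillov--Kostant form $\sigma$.

The next lemma is a version in families of an observation of Hinich \cite{Hi} and Panyushev \cite{P91}.

\begin{lm}\label{l:reg}
The relative $2$-form $\sigma$ on $\cy\to\ca$ is regular everywhere.
\end{lm}
\begin{proof}
It suffices to check this after pulling back to $R\times(\ca+\me)$. Let $y\in s+\me$ be general, so that $\me=[\p,y]$ and $(y,[\p,\p])=0$. The relative tangent vector $(x,m)\in\rr\times\me$ at $(1,y)$ is mapped to $[x,y]+m$. Write $m=[q,y]$ and $m'=[q',y]$ with $q,q'\in\p$. Then
\[
   \sigma\bigl((x,m),(x',m')\bigr)=(y,[x+q,x'+q'])=(y,[x,x'])+(x,m')-(x',m).
\]
This expression is regular in $y\in\ca+\me$.
\end{proof}

Call a valuation $v$ of a Poisson field \emph{Poisson} if it is trivial on $\bbk$ and $v(\{f,g\})\ge v(f)+v(g)$ for all $f,g$.

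\begin{lm}\label{l:ext}
Let $v:F^\times\to\mathbb Z$ be a Poisson valuation. Suppose that $v(t)=1$ for some $t$ in the Poisson centre of $F$. Then every extension $w$ of $v$ to a finite extension $E$ of $F$ is Poisson.
\end{lm}
\begin{proof}
Let $j$ be the ramification index. We may adjoin $\tau=t^{1/j}$ to $E$ and extend $w$ further. By Abhyankar's lemma, the valuation ring $\mathsf O_w$ is then a localisation of an \'etale extension of $\mathsf O_v[\tau]$, and $\tau$ is a uniformiser. As $\tau$ is Poisson-central, the bracket preserves $\mathsf O_v[\tau]$, and hence it preserves $\mathsf O_w$. It remains to write $f$ and $g$ as products of units and powers of $\tau$.
\end{proof}

\begin{prop}\label{p:red}
Let $C\subset R$ be a central one-dimensional torus with $\Lie C=\bbk y_0$, and let $t=\Phi_{y_0}-\mathrm{const}$ be non-constant. Let $v$ be an integer-valued Poisson valuation of $F=\bbk(M)^C$ such that $v(t)=1$ and $v\ge0$ on $\bbk[Z]$. Then the centre $Z_v$ of $v$ on $Z$ has codimension one, and general $R$-orbits in $Z_v$ and $Z$ have the same dimension.
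\end{prop}
\begin{proof}
The field $E=\bbk(\tilde M)^C$ is a finite extension of $F$ containing $\bbk(\cy)$. Extend $v$ to a valuation $w$ of $E$; it is Poisson by Lemma~\ref{l:ext}. By properness, $w$ has a centre $\Gamma$ on $\cy$, and $\Gamma$ maps onto $Z_v$. Put $\ca_0=\ca\cap\{t=0\}$. Then $\Gamma$ lies in the smooth irreducible divisor $\cy_0=R\times_P(\ca_0+\me)$. We show that $\Gamma=\cy_0$.

\smallskip
{\sf(1)} \emph{$\Gamma$ dominates $\ca_0$.} Complete $y_0$ to a basis $y_0,y_1,\dots,y_m$ of $\te$ modulo $\te_0$ consisting of cocharacters, and put $\lambda_i=\lambda_{y_i}$. Then $t,\lambda_1,\dots,\lambda_m$ are coordinates on $\ca$. The weights of the rational $T$-eigenfunctions on $\tilde M$ span the annihilator of $\te_0$. So, for each $j\ge1$, there is an eigenfunction $f_j$ whose weight is nonzero on $y_j$ and zero on the other $y_i$, $i\ge0$. In particular, $f_j\in E$. By Lemma~\ref{l:cross}, every polynomial $\varphi$ in $\lambda_1,\dots,\lambda_m$ satisfies
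\[
     \{\varphi,f_j\}=c_j\,\frac{\partial\varphi}{\partial\lambda_j}\,f_j,\qquad c_j\in\bbk^\times .
\]
Hence $w(\partial\varphi/\partial\lambda_j)\ge w(\varphi)$. If $\varphi\ne0$, some iterated derivative of $\varphi$ is a nonzero constant, and therefore $w(\varphi)\le0$. Thus no such $\varphi$ vanishes on $\Gamma$.

\smallskip
{\sf(2)} \emph{$\Gamma=\cy_0$.} Suppose not. By {\sf(1)}, near a general point of $\Gamma$ there are local coordinates
\[
     t,\ \lambda_1,\dots,\lambda_m,\ x_1,\dots,x_{2d}
\]
on $\cy$ such that $x_1$ vanishes on $\Gamma$. Then $w(x_i)\ge0$ for all $i$, and $w(x_1)>0$. Let $\Sigma$ be the matrix of $\sigma$ in the coordinates $x_i$, and let $\Pi=(\{x_i,x_j\})=\pm\Sigma^{-1}$. Lemma~\ref{l:reg} gives $w(\det\Sigma)\ge0$. Since $w$ is Poisson, we also have
\[
     w(\det\Pi)\ge2\sum_i w(x_i)>0 .
\]
This contradicts $\det\Pi\cdot\det\Sigma=1$.

\smallskip
We conclude that $Z_v=R{\cdot}(\ca_0+\me)$, whereas $Z=R{\cdot}(\ca+\me)$. For \emph{every} $s\in\te$, the set $R{\cdot}(s+\me)=R{\cdot}(s+\overline{L{\cdot}e}+\ve)$ is the closure of one orbit of dimension $2d$, and the semisimple parts of its elements are conjugate to $s$ \cite{LS,Bo}. Each semisimple orbit meets $\te$ in a finite set. Hence $\dim Z_v=\dim\ca_0+2d=\dim Z-1$, and the maximal orbit dimension is $2d$ in both varieties.
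\end{proof}

\end{document}
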